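\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{obs}[theorem]{Observation}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{On the Brouwer--Cohen--Neumaier diameter conjecture\\ for amply regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an amply regular graph of degree $k$ with $\mu>\max(\lambda,1)$ has diameter at most $2k/(\lambda+2)$. The proof rests on an exact identity that compares the neighborhoods of two vertices at distance $2$.

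Brouwer, Cohen and Neumaier conjectured this bound for all amply regular graphs with $\mu>1$ other than the icosahedron. In 2026 Chen proved it for $\mu\geq\lambda+2$ and found counterexamples with $\mu=\lambda$. We settle the case $\mu=\lambda+1$, which lies between these results. We also prove the bound when $\mu=\lambda\geq 6$, and when $\mu\geq 100$ and $\lambda\leq 2\mu-4$. It follows that at most finitely many counterexamples satisfy $\mu\geq\max(3,\lambda)$.
\end{abstract}

\section{Introduction}

In this paper we study which amply regular graphs obey a classical diameter bound for distance-regular graphs.

\subsection{Main results: The case $\mu>\lambda$}

A connected, non-complete, $k$-regular graph is \textit{amply regular} with parameters $(k,\lambda,\mu)$ if adjacent vertices have exactly $\lambda$ common neighbors and vertices at distance $2$ have exactly $\mu$ common neighbors. We assume that $k$ is finite, but not that the graph is finite.

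Terwilliger \cite{Ter-girth} proved that a distance-regular graph with an induced quadrangle has diameter at most $2k/(\lambda+2)$. The bound involves only the parameters of an amply regular graph, and this led to the following conjecture \cite{BCN} (see \cite[Conjecture 1.1]{Chen}).

\begin{conjecture}[Brouwer, Cohen, Neumaier]\label{conj}
Every amply regular graph $X$ with $\mu>1$, other than the icosahedron, satisfies
\begin{equation}\label{eq:bcn}
\diam(X)\leq \frac{2k}{\lambda+2}.
\end{equation}
\end{conjecture}

Chen \cite{Chen} confirmed the conjecture for $\mu\geq \lambda+2$ and gave counterexamples with $\mu=\lambda$. Our first result covers the remaining value $\mu=\lambda+1$.

\begin{theorem}\label{thm:main}
Every amply regular graph with $\mu\geq 2$ and $\mu>\lambda$ satisfies Eq.~\eqref{eq:bcn}.
\end{theorem}

Only the case $\mu=\lambda+1$ is new, but our proof treats all $\mu>\lambda$ together. A stronger, local form appears as Theorem~\ref{thm:local}. Hypercubes attain the bound.

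\subsection{Main results: The case $\mu\leq\lambda$}

The assumption $\mu>\lambda$ cannot be weakened to $\mu\geq\lambda$. For example, the Cartesian square of the icosahedron has parameters $(10,2,2)$ and diameter $6$. We show that such failures require $\mu$ to be small.

\begin{theorem}\label{thm:equal}
Every amply regular graph with $\mu=\lambda\geq 6$ satisfies Eq.~\eqref{eq:bcn}.
\end{theorem}

\begin{corollary}\label{cor:finite}
An amply regular graph with $\mu\geq\max(3,\lambda)$ that violates Eq.~\eqref{eq:bcn} has $\mu=\lambda\in\{3,4,5\}$ and $k<25\mu$. There are at most finitely many such graphs.
\end{corollary}

For large $\mu$ the bound persists well into the range $\lambda>\mu$.

\begin{theorem}\label{thm:large}
Every amply regular graph with $\mu\geq 100$ and $\lambda\leq 2\mu-4$ satisfies Eq.~\eqref{eq:bcn}.
\end{theorem}

\begin{remark}
These results fall short of determining all exceptions to Conjecture~\ref{conj}. We do not know whether the graphs in Corollary~\ref{cor:finite} exist. Nor do we obtain new cases of Terwilliger's conjecture \cite{Ter-scak} that every amply regular graph with $\mu>1$ is finite, which Chen \cite{Chen} proved for $\mu>7$.
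\end{remark}

\subsection{Diameter bounds from discrete curvature}

Recent work on this problem has used discrete Ricci curvature. Huang, Liu and Xia \cite{HLX} obtained $\diam(X)\leq 2k/3$ for $\mu>\lambda\geq 1$, which is Eq.~\eqref{eq:bcn} when $\lambda=1$. Chen, Hu, Liu and Zhang \cite{CHLZ} obtained $\diam(X)\leq 4k/(\lambda+4)$ for $\mu>2$ and $k\geq\lambda^2/(2\mu-4)$. For $\mu\geq\max(2,\lambda)$, Chen \cite[Theorem 1.3]{Chen} proved that the diameter is at most $2k/\mu$ if it is even, and at most $(2k-\lambda-2)/\mu+1$ if it is odd. He also proved the following logarithmic bound. It is the only external result that we use, and we need it only for Corollary~\ref{cor:finite} and Theorem~\ref{thm:large}.

\begin{theorem}[Chen {\cite[Theorem 1.4(i)]{Chen}}]\label{thm:chen}
Let $X$ be amply regular with $\mu>2$ and $k\geq 3\lambda^2/\mu$. Then
\[ \diam(X)\leq 4+8\ln\frac{k}{\max(\lambda,\mu)}. \]
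\end{theorem}

\subsection{The main tools to bound the diameter}

Fix a base vertex. Let $c(v)$ and $b(v)$ count the neighbors of $v$ that are closer to it and farther from it than $v$, respectively.

\subsubsection{Transport tool}

Suppose that $\lambda\leq\mu$. Along two steps of a geodesic from the base vertex, $c$ increases by at least $\mu$ and $b$ decreases by at least $\mu$. The idea of comparing neighborhoods at distance $2$ is due to Chen \cite{Chen}, who obtained the resulting gain of $2\mu$ in terms of Ollivier's curvature \cite{Ollivier}. We write the excess over $2\mu$ as an explicit sum of non-negative terms (Lemma~\ref{lem:identity}). This allows us to describe the configurations in which the excess is small.

\subsubsection{Second moment tool}

The neighborhoods of other vertices cut out a design-like set system on the neighborhood of $v$. A standard second moment argument, of the kind used by Tanner \cite{Tanner}, limits the number of these sets that a given subset can contain. Hence $c$ must grow quickly once it is comparable with $k$ (Lemma~\ref{lem:moment}).

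\subsubsection{How the tools are combined}

For $\mu=\lambda+1$ we need an excess of at least $2$. We show that a smaller excess forces the common neighbors of the two vertices to induce a cone over a complete multipartite graph with parts of size $2$. The geodesic can then be rerouted to avoid this configuration. For $\mu=\lambda$ we apply the Transport tool from both ends of a long geodesic and the Second moment tool near its middle.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:transport} we develop the Transport tool and prove Theorem~\ref{thm:main}. In Section~\ref{sec:moment} we develop the Second moment tool and prove Theorem~\ref{thm:equal}, Corollary~\ref{cor:finite} and Theorem~\ref{thm:large}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic concepts and notation}

Throughout, $X$ is amply regular with parameters $(k,\lambda,\mu)$ and $\mu\geq 2$. We write $N(v)$ for the set of neighbors of $v$, and $N_2(v)$ for the set of vertices at distance $2$ from $v$. Since $X$ is connected and not complete, $k\geq\lambda+2$.

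For vertices $o,v$ with $\dist(o,v)=i$, put
\[ C_o(v)=\{w\in N(v): \dist(o,w)=i-1\},\qquad B_o(v)=\{w\in N(v): \dist(o,w)=i+1\}, \]
and denote the sizes of these sets by $c_o(v)$ and $b_o(v)$. In general they are not determined by $i$.

\begin{obs}\label{obs:basic}
Let $o$ and $v$ be vertices of $X$.
\begin{enumerate}
\item If $\dist(o,v)=1$, then $c_o(v)=1$ and $b_o(v)=k-\lambda-1$.
\item If $\dist(o,v)\geq 2$, then $c_o(v)\geq\mu$.
\item If $v$ lies on a geodesic from $o$ to $o'$, then $C_o(v)\subseteq B_{o'}(v)$.
\item If $\diam(X)\geq 3$, then $k\geq\lambda+\mu+1$.
\end{enumerate}
\end{obs}
\begin{proof}
Part 1 is immediate, and part 3 follows from the triangle inequality. For part 2, let $x$ lie two steps before $v$ on a geodesic from $o$. All common neighbors of $x$ and $v$ belong to $C_o(v)$. For part 4, apply the first three parts with $\dist(o,o')=3$ and $v$ adjacent to $o'$.
\end{proof}

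\subsection{Pairs of vertices at distance 2}\label{sec:pairs}

Given vertices $x,z$ at distance $2$, we use the notation
\[ M=N(x)\cap N(z),\qquad S=N(x)\setminus M,\qquad T=N(z)\setminus M,\qquad j(t)=|N(t)\cap M|. \]
Every $y\in M$ has exactly $\lambda-j(y)$ neighbors in $S$, and equally many in $T$.

\begin{definition}
An \textit{apex} is a vertex $t\in S\cup T$ with $j(t)\geq 1$. A vertex $y\in M$ is \textit{dominating} if $j(y)=\mu-1$.
\end{definition}

\begin{lemma}\label{lem:apex}
If $\mu=\lambda+1$, then at most one vertex of $M$ is dominating. If $\mu\in\{\lambda,\lambda+1\}$, then $T$ contains at least two apexes.
\end{lemma}
\begin{proof}
Two dominating vertices are adjacent. Their common neighbors include $x$, $z$ and the other $\mu-2$ vertices of $M$, so $\lambda\geq\mu$. This proves the first claim.

Suppose that $\mu\in\{\lambda,\lambda+1\}$ and that $T$ contains at most one apex. Then $j(y)\geq\lambda-1$ for all $y\in M$. We choose two vertices $y,y'\in M$ as follows. If $\mu=\lambda$, then $M$ is a clique, and we take any two of its vertices. If $\mu=\lambda+1$, then $M$ is not a clique by the first claim, and we take two non-adjacent vertices.

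In both cases $j(y)=j(y')=\lambda-1$, and $y,y'$ are adjacent to the other $\mu-2$ vertices of $M$. They are also both adjacent to $x$, to $z$, and to the unique apex in $T$. So they have at least $\mu+1$ common neighbors, a contradiction.
\end{proof}

\section{Diameter of amply regular graphs with $\mu>\lambda$}\label{sec:transport}

In this section we assume that $\delta:=\mu-\lambda\geq 0$.

\subsection{An identity for two steps along a geodesic}

Fix a vertex $o$. Let $x,z$ be vertices at distance $2$ with $\dist(o,z)=\dist(o,x)+2$. We call $x$ a \textit{second predecessor} of $z$, and we keep the notation of Section~\ref{sec:pairs}. Put
\[ f(v)=\dist(o,v)-\dist(o,x). \]
Then $f=1$ on $M$, while $f$ takes values in $\{-1,0,1\}$ on $S$ and in $\{1,2,3\}$ on $T$. Let $S_i$ and $T_i$ be the subsets of $S$ and $T$ on which $f=i$. Define the integers
\[ \alpha=|T_1|-|S_{-1}|,\qquad \beta=|S_1|-|T_3|, \]
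so that
\begin{equation}\label{eq:excess}
c_o(z)=c_o(x)+\mu+\alpha,\qquad b_o(z)=b_o(x)-\mu-\beta.
\end{equation}

Let $H$ be the set of vertices $t\notin\{x,z\}$ with $j(t)\geq 1$. For $t\in H$ define a measure $\sigma_t$ on $S$. It gives weight $1$ to every neighbor of $t$ in $S$, weight $\delta$ to $t$ itself if $t\in S$, and weight $0$ to all other vertices. Define a measure $\tau_t$ on $T$ in the same way. Finally, put
\[ \alpha_t=\tau_t(T_1)-\sigma_t(S_{-1}),\qquad \beta_t=\sigma_t(S_1)-\tau_t(T_3). \]

\begin{lemma}[Transport tool]\label{lem:identity}
For every $t\in H$, the measures $\sigma_t$ and $\tau_t$ have the same total mass, and $\alpha_t,\beta_t\geq 0$. Moreover,
\begin{equation}\label{eq:identity}
\mu(\mu-1)\,\alpha=\sum_{t\in H}j(t)\alpha_t,\qquad \mu(\mu-1)\,\beta=\sum_{t\in H}j(t)\beta_t.
\end{equation}
\end{lemma}
\begin{proof}
A vertex $t\in H$ is at distance $1$ or $2$ from each of $x$ and $z$. If $t\in M$, then both measures have mass $\lambda-j(t)$. Let $t\notin M$. If $t\in S$, then $\sigma_t(S)=\lambda-j(t)+\delta=\mu-j(t)$. If $t\notin S$, then $\dist(t,x)=2$, and again $\sigma_t(S)=\mu-j(t)$. By symmetry, $\tau_t(T)=\mu-j(t)$.

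Both supports lie within distance $1$ of $t$, so the values of $f$ on them differ by at most $2$. Thus, if $\sigma_t(S_{-1})>0$, then $\tau_t$ is supported on $T_1$. Since the masses agree, $\alpha_t\geq 0$. Likewise, if $\tau_t(T_3)>0$, then $\sigma_t$ is supported on $S_1$. Hence $\beta_t\geq0$.

Now fix $w\in S$ and count the pairs $(y,t)$ in which $y\in M$ and $t\in H$ is a common neighbor of $y$ and $w$. The vertex $x$ is a common neighbor of $y$ and $w$, while $z$ is not. So $y$ contributes $\lambda-1$ pairs if it is adjacent to $w$, and $\mu-1$ pairs otherwise. The total is $\mu(\mu-1)-\delta j(w)$. This total equals the sum of $j(t)\sigma_t(w)$ over $t\in H\setminus\{w\}$. The term $t=w$, which is present exactly when $j(w)\geq1$, adds $\delta j(w)$. Therefore
\[ \sum_{t\in H}j(t)\sigma_t(w)=\mu(\mu-1)\qquad\text{for all } w\in S. \]
The same holds for $\tau_t$ and $w\in T$. Summing over $S_{-1}$, $S_1$, $T_1$ and $T_3$ gives Eq.~\eqref{eq:identity}.
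\end{proof}

\begin{corollary}\label{cor:twostep}
If $\mu\geq\lambda$ and $x$ is a second predecessor of $z$, then
\[ c_o(z)\geq c_o(x)+\mu\qquad\text{and}\qquad b_o(z)\leq b_o(x)-\mu. \]
\end{corollary}

\subsection{Configurations with small excess}

\begin{lemma}\label{lem:rigid}
Let $\mu=\lambda+1$ and suppose that $\alpha+\beta\leq 1$. Then $M$ has a dominating vertex $y_0$, and $j(y)=\lambda-1$ for every $y\in M\setminus\{y_0\}$.
\end{lemma}
\begin{proof}
Here $\delta=1$. An apex $t$ has a neighbor in $M$, so it is of one of four kinds. In the first and last of them we use the equality of the two masses.
\begin{enumerate}
\item If $t\in S_0$, then $\tau_t$ is supported on $T_1$, while $\sigma_t$ gives weight $1$ to $t\notin S_{-1}$. So $\alpha_t\geq1$.
\item If $t\in T_1$, then $\sigma_t(S_{-1})=0$ and $\tau_t(T_1)\geq 1$. So $\alpha_t\geq 1$.
\item If $t\in S_1$, then $\tau_t(T_3)=0$ and $\sigma_t(S_1)\geq 1$. So $\beta_t\geq 1$.
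\item If $t\in T_2$, then $\sigma_t$ is supported on $S_1$, while $\tau_t$ gives weight $1$ to $t\notin T_3$. So $\beta_t\geq1$.
\end{enumerate}
In particular, $\alpha_t+\beta_t\geq1$ for every apex $t$.

The numbers $\alpha,\beta$ are non-negative integers, so one of them is zero. If $\beta=0$, then by Eq.~\eqref{eq:identity} all apexes lie in $S_0\cup T_1$. In that case $\alpha_y=\lambda-j(y)$ for every $y\in M\cap H$. If $\alpha=0$, then all apexes lie in $S_1\cup T_2$, and $\beta_y=\lambda-j(y)$ for every $y\in M\cap H$.

Counting the edges from $M$ to $S\cup T$ gives $\sum_{t\in S\cup T}j(t)=2\sum_{y\in M}(\lambda-j(y))$. Hence, by Eq.~\eqref{eq:identity},
\begin{equation}\label{eq:tight}
\mu(\mu-1)\geq\sum_{t\in H}j(t)(\alpha_t+\beta_t)\geq\sum_{y\in M}(\lambda-j(y))(2+j(y)).
\end{equation}
For $0\leq j\leq\lambda-1$ we have
\[ (\lambda-j)(2+j)-\mu=(\lambda-1-j)(j+1)\geq 0, \]
with equality only for $j=\lambda-1$. So every non-dominating vertex contributes at least $\mu$ to the last sum in Eq.~\eqref{eq:tight}, and at most $\mu-1$ vertices are non-dominating. By Lemma~\ref{lem:apex}, exactly $\mu-1$ are. Each of them must therefore contribute exactly $\mu$, which means that $j(y)=\lambda-1$.
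\end{proof}

We do not need to exclude this configuration. It is enough to avoid it.

\begin{proposition}\label{prop:choice}
Let $\mu=\lambda+1$. Every vertex $z$ with $\dist(o,z)\geq 2$ has a second predecessor for which $\alpha+\beta\geq 2$.
\end{proposition}
\begin{proof}
\textbf{Case 1.} Assume that $\dist(o,z)=2$, so that $x=o$. Then $S_1=S$ and $|S|=|T|$, whence $\beta=|T\setminus T_3|$. No apex lies in $T_3$. Thus $\beta\geq 2$ by Lemma~\ref{lem:apex}.

\textbf{Case 2.} Assume that $\dist(o,z)\geq3$. Take any second predecessor $x$. We may assume that $\alpha+\beta\leq1$, and we let $y_0$ be as in Lemma~\ref{lem:rigid}. We make two observations.
\begin{enumerate}
\item The $\lambda$ common neighbors of $y_0$ and $z$ are exactly the vertices of $M\setminus\{y_0\}$.
\item For $y\in M\setminus\{y_0\}$, all common neighbors of $y_0$ and $y$ lie in $M\cup\{x,z\}$. Indeed, this set already contains $(j(y)-1)+2=\lambda$ of them.
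\end{enumerate}
Since $\dist(o,y_0)\geq2$, Observation~\ref{obs:basic} gives a vertex $x'\in C_o(y_0)\setminus\{x\}$. It is a second predecessor of $z$, and $x'\notin M\cup\{x,z\}$. Let $M'=N(x')\cap N(z)$, and note that $y_0\in M'$.

Suppose that $y_0$ has a neighbor $y\in M'$. By the first observation, $y\in M\setminus\{y_0\}$. But $x'$ is a common neighbor of $y_0$ and $y$, contrary to the second. So $y_0$ is isolated in $M'$. As $|M'|\geq2$, the set $M'$ has no dominating vertex. By Lemma~\ref{lem:rigid}, the pair $x',z$ has $\alpha+\beta\geq 2$.
\end{proof}

\subsection{The diameter bound}

\begin{theorem}\label{thm:local}
Let $X$ be amply regular with $\mu\geq2$ and $\mu>\lambda$. Then for all vertices $o,z$,
\[ b_o(z)-c_o(z)\leq k-(\lambda+2)\dist(o,z). \]
\end{theorem}
\begin{proof}
We use induction on $\dist(o,z)$. At distances $0$ and $1$ equality holds. Otherwise, by Eq.~\eqref{eq:excess}, every second predecessor $x$ of $z$ satisfies
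\[ b_o(z)-c_o(z)=b_o(x)-c_o(x)-(2\mu+\alpha+\beta). \]
So it suffices to choose $x$ with $2\mu+\alpha+\beta\geq 2(\lambda+2)$. If $\mu\geq\lambda+2$, any choice works by Lemma~\ref{lem:identity}. If $\mu=\lambda+1$, Proposition~\ref{prop:choice} provides one.
\end{proof}

Since $b_o(z)-c_o(z)\geq-k$, Theorem~\ref{thm:main} follows.

\section{Diameter of amply regular graphs with $\mu\leq\lambda$}\label{sec:moment}

\subsection{Growth of the number of predecessors}

\begin{lemma}[Second moment tool]\label{lem:moment}
Let $\dist(o,z)\geq2$ and suppose that $u:=k-c_o(z)>0$. Choose $y\in C_o(z)$ with $c_o(y)$ as small as possible.
\begin{enumerate}
\item With $\rho=k-\mu+(\lambda-\mu)^2/4$, we have $\displaystyle c_o(y)\leq\frac{\rho k}{\mu u}$.
\item If $\lambda=\mu$, then $\displaystyle c_o(y)\leq\frac{(k-1)(k-\mu)}{k-\mu+(\mu-1)u}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $C=C_o(z)$ and $\gamma=|C|=k-u$. Let $F$ be the number of vertices $t\in N_2(z)$ with $N(t)\cap N(z)\subseteq C$. Every second predecessor of $z$ is such a vertex and has exactly $\mu$ neighbors in $C$. Hence
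\begin{equation}\label{eq:F}
\gamma\, c_o(y)\leq\sum_{w\in C}c_o(w)\leq\mu F.
\end{equation}

\textbf{Part 1.} Let $L$ be the adjacency matrix of the $\lambda$-regular graph induced on $N(z)$. Let $Q$ be the $N(z)\times N_2(z)$ block of the adjacency matrix of $X$. Counting the common neighbors of pairs of vertices in $N(z)$ gives
\[ QQ^{\top}=(k-\mu)I+(\lambda-\mu)L-L^2+(\mu-1)J, \]
where $J$ is the all-ones matrix. Since $(\lambda-\mu)\theta-\theta^2\leq(\lambda-\mu)^2/4$ for real $\theta$, we have $\|Q^{\top}v\|^2\leq\rho\|v\|^2$ whenever the entries of $v$ sum to zero.

Take $v=\mathbf{1}_C-(\gamma/k)\mathbf{1}$. Then $\|v\|^2=\gamma u/k$, and $F$ of the entries of $Q^{\top}v$ equal $\mu u/k$. Therefore $\mu F/\gamma\leq\rho k/(\mu u)$, and the claim follows from Eq.~\eqref{eq:F}.

\textbf{Part 2.} Consider the blocks $N(t)\cap N(z)$, indexed by $t\in N(z)\cup N_2(z)$. Each block has size $\mu$. Each point of $N(z)$ lies in $k-1$ blocks, and each pair of points lies in $\mu-1$ blocks. In particular, there are $k(k-1)/\mu$ blocks.

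Let $Y_t$ be the number of points of the block of $t$ that lie outside $C$. Put $R=k-\mu+(\mu-1)u$. Then
\[ \sum_tY_t=u(k-1),\qquad \sum_tY_t^2=u(k-1)+u(u-1)(\mu-1)=uR. \]
By the Cauchy--Schwarz inequality, at least $u(k-1)^2/R$ blocks have $Y_t>0$. Thus
\[ \mu F\leq k(k-1)-\frac{\mu u(k-1)^2}{R}=\frac{(k-1)(k-\mu)\gamma}{R}. \]
Again Eq.~\eqref{eq:F} completes the proof.
\end{proof}

\subsection{Case of equal parameters}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Suppose that some vertices $o,o'$ are at distance $d$ with $2k<d(\mu+2)$. Since $k\geq\mu+2$, we have $d\geq3$. Observation~\ref{obs:basic} then gives $k\geq2\mu+1$, which rules out $d=3$. So $d\geq4$. Put
\[ h=\lfloor d/2\rfloor,\qquad p=\lceil h/2\rceil,\qquad q=\lfloor h/2\rfloor\geq1. \]
Note that $p+q=h$ and $h\leq\min(2p,2q+1)$.

Let $z$ be the vertex at distance $2p+1$ from $o$ on a geodesic from $o$ to $o'$. By Corollary~\ref{cor:twostep}, every $y\in C_o(z)$ has $c_o(y)\geq p\mu$.

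Next we bound $u=k-c_o(z)$ from below. By Observation~\ref{obs:basic}, $u\geq k-b_{o'}(z)$. The function $k-b_{o'}$ equals $\mu+1$ at distance $1$ from $o'$. At distance $2$ it is at least $\mu+2$, by Lemma~\ref{lem:apex}. By Corollary~\ref{cor:twostep}, it gains at least $\mu$ with every two further steps. Now $\dist(o',z)$ is $2q-1$ for even $d$ and $2q$ for odd $d$. Hence
\[ u\geq q\mu+1\quad\text{if $d$ is even},\qquad u\geq q\mu+2\quad\text{if $d$ is odd}. \]

Part 2 of Lemma~\ref{lem:moment}, after rearranging, yields
\[ p\mu(\mu-1)u\leq(k-1-p\mu)(k-\mu). \]
In particular, both factors on the right are positive. Since $\mu\geq6$, we have $\mu(\mu-1)\geq\frac{15}{4}(\mu+2)$. Moreover,
\[ k-\mu<\left(h+\tfrac12\right)(\mu+2)-\mu\leq 2p(\mu+2). \]
Combining the last three inequalities, we get
\begin{equation}\label{eq:final}
15u<8(k-1-p\mu).
\end{equation}

\noindent\textbf{Case 1.} Assume that $d=2h$. Then $k\leq h(\mu+2)-1$, so $k-1-p\mu\leq q\mu+4q$. Now Eq.~\eqref{eq:final} gives $7q\mu<32q$, which is false.

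\noindent\textbf{Case 2.} Assume that $d=2h+1$. Then $k-1-p\mu<q\mu+\mu/2+4q+2$. Now Eq.~\eqref{eq:final} gives $(7q-4)\mu<32q-14$. As $\mu\geq6$, this forces $q<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By Theorems~\ref{thm:main} and~\ref{thm:equal}, we have $\mu=\lambda\in\{3,4,5\}$. Put $t=k/\mu$. If $t\geq25$, then Theorem~\ref{thm:chen} gives
\[ \diam(X)\leq4+8\ln t\leq\frac{6t}{5}\leq\frac{2k}{\mu+2}, \]
contrary to the assumption. Thus $k<25\mu\leq125$. Corollary~\ref{cor:twostep} bounds the diameter in terms of $k$, so the number of vertices is bounded as well.
\end{proof}

\subsection{Case of a large parameter $\mu$}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Theorems~\ref{thm:main} and~\ref{thm:equal}, we may assume that $\mu<\lambda\leq2\mu-4$. In the notation of Lemma~\ref{lem:moment}, $\rho\leq k-\mu+\mu^2/4$.

Suppose that some vertices $o,o'$ are at distance $d$ with $2k<d(\lambda+2)$. Then $d\geq3$. Observation~\ref{obs:basic} gives $k\geq\lambda+\mu+1\geq\frac32(\lambda+2)$, so in fact $d\geq4$.

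Take $z\in C_o(o')$. By Observation~\ref{obs:basic}, $k-c_o(z)\geq\lambda+1$. So part 1 of Lemma~\ref{lem:moment} gives a vertex $y$ at distance $d-2$ from $o$ with
\begin{equation}\label{eq:onestep}
\mu\leq c_o(y)\leq\frac{\rho k}{\mu(\lambda+1)}.
\end{equation}

\noindent\textbf{Case 1.} Assume that $d=4$. Then $k\leq2\lambda+3\leq\min(3(\lambda+1),4\mu)$. By Eq.~\eqref{eq:onestep},
\[ \mu^2\leq3\rho\leq9\mu+\tfrac34\mu^2. \]
Hence $\mu\leq36$, a contradiction.

\noindent\textbf{Case 2.} Assume that $d\geq5$ and $k\leq\mu^2/4$. Then $\rho<\mu^2/2$, and Eq.~\eqref{eq:onestep} gives $c_o(y)<k/2$. Apply part 1 of Lemma~\ref{lem:moment} again, now at $y$. We obtain a vertex $y'$ at distance $d-3\geq2$ from $o$ with $c_o(y')\leq2\rho/\mu<\mu$. This contradicts Observation~\ref{obs:basic}.

\noindent\textbf{Case 3.} Assume that $d\geq5$ and $k>\mu^2/4$. Then $k>25\mu\geq3\lambda^2/\mu$, so Theorem~\ref{thm:chen} applies. Put $m=k/(\lambda+2)$. We have $m>25/2$, and $k/\lambda\leq1.02\,m$ because $\lambda\geq100$. Therefore
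\[ d\leq4+8\ln(1.02\,m)\leq2m. \]
The last inequality holds at $m=25/2$, and it persists because $2m-8\ln m$ is increasing for $m>4$. This contradicts the choice of $d$.
\end{proof}

\end{document}
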